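\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\epsilon}

\title{\bf DNA-Based Storage: A Short Proof of the Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DNA archive holds its data on many short molecules, which come back to the
reader corrupted, out of order, or not at all. Shomorony and Heckel modeled
this as the noisy shuffling-sampling channel and showed that, at low noise,
its capacity is $(1-q)(1-H(p)-1/\beta)$. We prove their theorem by an
elementary counting argument. The converse takes about a page and uses no
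entropy inequalities. Its one idea is that a small random sample of the stored
molecules yields a pointwise upper bound on the output distribution. The proof
needs no low-noise assumption, gives a strong converse, and carries over to
every discrete memoryless channel.
\end{abstract}

\section{Introduction}

DNA is a dense and durable storage medium, but it can only be written in short
pieces. A file is therefore split over many molecules, which are mixed in a
pool. Reading the pool returns noisy copies of some of the molecules, with no
indication of which copy came from which.

Shomorony and Heckel~\cite{SH21} model this process as follows. The encoder
writes $M$ binary strings of length $L=\beta\log M$. Each string is lost with
probability $q$. The others pass through a binary symmetric channel (BSC) with
crossover probability $p$ and are shuffled. Their main theorem states that the
capacity is
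\begin{equation}\label{eq:SH}
C=(1-q)\bigl(1-H(p)-1/\beta\bigr)
\qquad\text{if } p<1/4 \text{ and } 1-H(2p)-2/\beta>0,
\end{equation}
and that it is zero if $\beta\le1$. The term $1/\beta$ is the cost of writing
an index on every string. The hard part is to show that this cost cannot be
avoided, since an encoder that stores similar strings loses less when they are
shuffled.

\subsection{Contributions}

\paragraph{A counting converse:}
We attach to each codeword a \emph{sketch}, which consists of about $M/L$ of
its strings. The distribution of a typical read is at most twice the one
predicted by the sketch, plus a constant. There are so few sketches that we can
sum this bound over all of them, and then over all channel outputs. The result
is the converse. We never examine the distances between strings, cluster the
reads, or estimate the shuffling permutation.

\paragraph{Scope of the proof:}
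The argument gives $C=(1-q)(1-H(p)-1/\beta)^+$ for all $p$, $q$ and $\beta$,
where $t^+=\max(t,0)$. It also shows that the error probability tends to one at
rates above $C$. The noise-free theorem of~\cite{SH21} follows by setting
$p=0$, and the BSC can be replaced by any discrete memoryless channel (DMC).

\subsection{Related literature}

Formula~\eqref{eq:SH} grew out of the papers~\cite{HSRT17,SH19}. The converse
in~\cite{SH21} selects a largest set of well-separated reads. It bounds the
output entropy and the conditional entropy of the permutation in terms of the
size of that set, and then optimizes the sum of the two bounds. This is where
the condition in~\eqref{eq:SH} arises. The method was extended to multiple
reads per string by Lenz et al.~\cite{LSWY23}, to general DMCs by Weinberger
and Merhav~\cite{WM22}, and to two stages of noise by Goyal et
al.~\cite{GPRK26}. In each case the capacity is determined under a restriction
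on the parameters. The monograph~\cite{SH22} surveys the area.

The closest work is that of Liu and Raviv~\cite{LR26}, who removed the
restriction for the BSC without losses ($q=0$) and also settled the noisy torn
paper channel. The unrestricted formula for $q=0$ is thus due to them. They
apply Fano's inequality together with the upper bound
\[
M\kappa\,(L-b\log M)^+ +O(M)+2bM^{1-\delta}\log(M+1)
\]
on the mutual information, where $\kappa=1-H(p)$ and
$b=(1-\delta)/(\kappa+\ep)$ \cite[Proposition~1]{LR26}. We have consulted the
statement and the use of that proposition, but not its proof. Its form suggests
a sparse approximation of the output distribution on prefixes of length
$b\log M$, with a separate bound for the remaining bits, so we claim no
priority for sparsifying the codeword. The proof below treats whole strings in
one step, needs no approximation theorem and no bound on mutual information,
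and includes losses.

Our ingredients have well-known antecedents. Replacing an input distribution by
a random sample, and counting the possible samples, is the resolvability method
of Han and Verd\'u~\cite{HV93}. Lemma~\ref{lem:sketch} is a one-sided form of
the standard sampling bound for relative approximations~\cite{LLS01,HS11}.
Tang and Polyanskiy~\cite{TP23} compare a shuffled output with a small family
of product distributions, over a fixed alphabet. Counting typical outputs to
obtain a strong converse goes back to Wolfowitz~\cite{W57}. The achievability
proof is ordinary random coding, which is applied to related channels
in~\cite{WM22,RVS24}. None of these results is assumed below.

\section{Problem setting}\label{sec:problem}

Logarithms are to base two, $H$ is the binary entropy function, and
$[n]=\{1,\dots,n\}$. A codeword is a list $x=[x_1,\dots,x_M]$ of strings in
$\{0,1\}^L$. The channel acts on it in three stages.
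\begin{enumerate}
\item Each string is drawn a random number of times, independently, according
to a distribution $Q=(q_0,q_1,\dots)$.
\item Each copy passes through an independent BSC with crossover probability
$p$. We call the result a \emph{read}.
\item The $N$ reads are output in uniformly random order as
$Y=[Y_1,\dots,Y_N]$.
\end{enumerate}
In the \emph{noise-free} channel, $p=0$ and $Q$ is arbitrary. In the
\emph{noisy shuffling-sampling} channel, $p$ is arbitrary, $q_0=q$ and
$q_1=1-q$.

A code is a set $\cC$ of codewords with a decoder
$y\mapsto\hat x(y)\in\cC$. Its rate is $\log|\cC|/(ML)$, and its error
probability is computed for a uniformly chosen codeword. We let $M\to\infty$
with $L/\log M\to\beta\in(0,\infty)$, so that $M=2^{L/\beta+o(L)}$. The
capacity $C$ is the supremum of the numbers $R$ for which there are codes of
rate at least $R$ whose error probability tends to zero.

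\section{Capacity of the noise-free channel}

We first observe that the noise-free result, \cite[Theorem~1]{SH21}, needs no
converse of its own.

\begin{theorem}\label{thm:free}
For every $Q$ and $\beta$, the noise-free channel has capacity
$(1-q_0)(1-1/\beta)^+$.
\end{theorem}

\begin{proof}
Consider the noisy shuffling-sampling channel with $p=0$ and $q=q_0$, which has
the stated capacity by Theorem~\ref{thm:main} below. Its receiver can simulate
the channel with sampling distribution $Q$: replace each read by an independent
number of copies, distributed as $Q$ conditioned on being positive, and shuffle
again. By averaging, the randomness in this simulation can be fixed without
increasing the error probability. This proves the upper bound. For the lower
bound, the decoder in Section~\ref{sec:ach} uses only the set of distinct
reads, and this set has the same distribution in the two channels.
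\end{proof}

\section{Capacity of the noisy shuffling-sampling channel}\label{sec:noisy}

Throughout this section, let $r=(1-H(p)-1/\beta)^+$.

\begin{theorem}\label{thm:main}
For all $p,q\in[0,1]$ and $\beta>0$, the noisy shuffling-sampling channel has
capacity
\[
C=(1-q)\,r .
\]
Moreover, if $R>C$, the error probability of any sequence of codes of rate at
least $R$ tends to one.
\end{theorem}

The condition in~\eqref{eq:SH} implies $1-H(p)-1/\beta>0$, and $\beta\le1$
implies $r=0$. Hence Theorem~\ref{thm:main} contains both assertions
of~\cite[Theorem~2]{SH21}.

\subsection{Typical reads and achievability}\label{sec:ach}

Write $Y_j=x_{S_j}\oplus Z_j$, where $S=[S_1,\dots,S_N]$ lists the indices of
the surviving strings in uniformly random order. Given $S$, the noise patterns
$Z_j$ are independent, and each has the distribution $P$ of $L$ independent
Bernoulli$(p)$ bits. Fix $\ep>0$, and define
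\[
c=2^{-L(H(p)-\ep)},\qquad
\cT=\bigl\{z\in\{0,1\}^L:\ 2^{-L(H(p)+\ep)}\le P(z)\le c\bigr\}.
\]
This is the usual typical set. We have $|\cT|\le2^{L(H(p)+\ep)}$, and
$P(\cT)\to1$ by the law of large numbers.

Let $\cJ=\{j\in[N]:Z_j\in\cT\}$ index the \emph{typical reads}, and let $\cG$
be the event that
\begin{equation}\label{eq:good}
(1-q-\ep)M\le|\cJ|\le(1-q+\ep)M
\qquad\text{and}\qquad N-|\cJ|\le\ep M .
\end{equation}
Both $|\cJ|$ and $N-|\cJ|$ are binomial with $M$ trials. Their success
probabilities do not depend on the codeword, and tend to $1-q$ and $0$,
respectively. By Chebyshev's inequality, $\Pr(\cG)\to1$.

For achievability, let $0<R<(1-q)r$. Choose $\ep<\min(1-q,r/2)$ so small that
$R<(1-q-\ep)(r-2\ep)$, and draw $\lceil2^{MLR}\rceil$ codewords independently
and uniformly. The decoder forms the set $U=\bigcup_j(Y_j\oplus\cT)$ and looks
for a unique codeword with at least $(1-q-\ep)M$ of its strings in $U$.

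On $\cG$, the stored codeword passes this test. The strings of any other
codeword are uniform and independent of each other and of $U$. For large $M$,
each lies in $U$ with probability at most $M|\cT|2^{-L}\le2^{-L(r-2\ep)}$. By a
union bound over codewords and subsets of $[M]$, some other codeword passes
with probability at most
\[
2^{MLR}\cdot2^M\cdot2^{-ML(1-q-\ep)(r-2\ep)}\longrightarrow0 .
\]
So for some choice of the codewords, the stored one is the only one to pass
with probability tending to one. Repeated codewords then form a vanishing
fraction of the code and can be discarded. Thus $C\ge(1-q)r$.

\subsection{Idea of the converse}

Up to a negligible factor, the reads behave like independent draws from a
mixture of $M$ noise clouds, one around each stored string. Suppose that we
keep only $m\approx M/L$ of the clouds, chosen at random. Where many clouds
overlap, the sample sees the overlap and predicts the mixture within a factor
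of two. Elsewhere the sample may see nothing, but there the mixture is at most
about $2^{-LH(p)}/M$. Adding this constant at all $2^L$ points gives an upper
bound on the mixture, with total mass about
\[
1+2^{L(1-H(p))}/M\approx2^{Lr}.
\]
So once the sample is known, each read is worth at most about $Lr$ bits, and
the sample itself is described by only $O(M)$ bits. Note that we do not ask the
sample to approximate the mixture. When $r>0$, it is in general too small to do
so.

\subsection{Converse}\label{sec:converse}

For a list of strings $a=[a_1,\dots,a_k]$ and for $u\in\{0,1\}^L$, let
\[
f_a(u)=\frac1k\sum_{i=1}^k\mathbf 1\{u\oplus a_i\in\cT\},
\qquad\text{so that}\qquad\sum_uf_a(u)=|\cT| .
\]
Set $m=\lceil M/L\rceil$, and call any list of $m$ strings a \emph{sketch}.
There are $2^{mL}=2^{O(M)}$ sketches.

\begin{lemma}\label{lem:sketch}
For every codeword $x$ there is a sketch $a$ such that
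$f_x(u)\le2f_a(u)+2L/m$ for all $u\in\{0,1\}^L$.
\end{lemma}

\begin{proof}
Draw $a_1,\dots,a_m$ independently and uniformly from the list $x$. For each
$u$,
\[
\Ex\,2^{-mf_a(u)}=\bigl(1-f_x(u)/2\bigr)^m\le2^{-mf_x(u)/2}.
\]
Hence $\sum_u2^{m(f_x(u)/2-f_a(u))}$ has expectation at most $2^L$. For some
$a$, this sum is at most $2^L$, and so is each of its terms. Taking logarithms
gives the claim.
\end{proof}

Define $g_a(u)=2c\,(f_a(u)+L/m)$. By the lemma, every codeword $x$ has a sketch
$a$ with $cf_x\le g_a$. For large $M$, every sketch satisfies
\begin{equation}\label{eq:mass}
\sum_ug_a(u)=2c|\cT|+\frac{2cL2^L}{m}
\le2\cdot2^{2\ep L}+\frac{2L^2\,2^{L(1-H(p)+\ep)}}{M}
\le2^{L(r+3\ep)} .
\end{equation}

Next we bound the probability of an output. Fix $n\le M$, a set
$J\subseteq[n]$ and a list $y=[y_1,\dots,y_n]$. Since the surviving indices are
uniformly ordered, every $s\in[M]^n$ has $\Pr(S=s)\le1/n!\le e^MM^{-n}$. Given
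$S=s$, the event $\{Y=y,\ \cJ=J\}$ forces $Z_j=y_j\oplus x_{s_j}\in\cT$ for all
$j\in J$. Therefore
\begin{align}
\Pr(Y=y,\ \cJ=J\mid x)
&\le e^MM^{-n}\sum_{s\in[M]^n}\ \prod_{j\in J}
   c\,\mathbf 1\{y_j\oplus x_{s_j}\in\cT\}\nonumber\\
&=e^M\prod_{j\in J}cf_x(y_j)
\ \le\ e^M\sum_a\prod_{j\in J}g_a(y_j),\label{eq:point}
\end{align}
where the last sum runs over all sketches. The right-hand side does not depend
on $x$.

Now take any code $\cC$ of rate at least $R$. An output $y$ is decoded
correctly exactly when the stored codeword is $\hat x(y)$, so
\begin{align}
|\cC|\,\Pr(\text{correct},\ N=n,\ \cJ=J)
&=\sum_{y_1,\dots,y_n}\Pr\bigl(Y=y,\ \cJ=J\mid\hat x(y)\bigr)\nonumber\\
&\le e^M\,2^{mL}\,2^{L(r+3\ep)|J|}\,2^{L(n-|J|)}.\label{eq:count}
\end{align}
Here we applied~\eqref{eq:point} and summed over each $y_j$ separately. An
index $j\in J$ contributes the mass in~\eqref{eq:mass}, and an index
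$j\notin J$ contributes $2^L$.

There are fewer than $2^{M+1}$ pairs $(n,J)$. For those allowed
by~\eqref{eq:good}, the bounds $r\le1$ and $|J|\le M$ give
\[
(r+3\ep)|J|+(n-|J|)\le\bigl((1-q)r+5\ep\bigr)M .
\]
Summing~\eqref{eq:count} over these pairs and dividing by $|\cC|\ge2^{MLR}$, we
obtain
\begin{equation}\label{eq:final}
\Pr(\text{correct})\le1-\Pr(\cG)+2^{ML((1-q)r+5\ep-R)+O(M)} .
\end{equation}
If $R>(1-q)r$, choose $\ep$ with $5\ep<R-(1-q)r$. Since $L\to\infty$, the
right-hand side tends to zero. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Discussion}

The index-based scheme of~\cite[Section~4.1]{SH21} approaches the rate $(1-q)r$
whenever this rate is positive. By the converse above, that scheme is optimal
at every noise level, even against codes that are allowed any fixed error
probability below one.

\subsection{General memoryless channels}

The symmetry of the BSC only served to simplify the notation. Suppose that the
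surviving strings pass instead through a DMC $W$ with finite alphabets $\cX$
and $\cY$ and with capacity $C_W$ bits.

\begin{theorem}\label{thm:dmc}
For every $W$, $q$ and $\beta$, the resulting shuffling-sampling channel has
capacity $(1-q)(C_W-1/\beta)^+$. At any larger rate, the error probability
tends to one.
\end{theorem}

This formula is stated in~\cite[Theorem~3]{SH21} for symmetric $W$ and large
$\beta$, and the question of general $W$ is raised there and
in~\cite[Section~4.2.2]{SH22}. The appendix gives the changes to the proof.

\subsection{Outlook}

In the presence of noise, we assumed that each string is read at most once.
With several noisy reads per string, the decoder gains from finding out which
reads share a source, and at high noise it may be unable to do so. The argument
given here does not determine the capacity in that setting.

\appendix

\section{Proof of Theorem~\ref{thm:dmc}}

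Put $r=(C_W-1/\beta)^+$. Let $\pi$ be a capacity-achieving input distribution
for $W$, and let $V$ be its output distribution. We use the standard fact that
the Kullback--Leibler divergence satisfies $D(W(\cdot|\xi)\,\|\,V)\le C_W$ for
every $\xi\in\cX$ \cite[Theorem~4.5.1]{G68}. In particular, $V$ is positive on
every output letter that can occur, and we discard the other letters. For
$t\in\cX^L$ and $u\in\cY^L$, let
\[
\imath(t,u)=\log\frac{W^L(u|t)}{V^L(u)} .
\]

\subsection{Achievability}

In Section~\ref{sec:ach}, draw the strings from $\pi^L$, and let $U$ be the set
of strings $t$ with $\imath(t,Y_j)\ge L(C_W-\ep)$ for some $j$. By the law of
large numbers, each stored string survives and satisfies this inequality with
its own read with probability tending to $1-q$. These events are independent,
so the stored codeword passes the test with probability tending to one. Since
$\sum_t\pi^L(t)2^{\imath(t,u)}=1$ for every $u$, Markov's inequality gives
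$\pi^L(U)\le M2^{-L(C_W-\ep)}\le2^{-L(r-2\ep)}$ for $r>0$ and large $M$. The
union bound is unchanged.

\subsection{Converse}

Call a read $u$ of a string $t$ typical if $\imath(t,u)\le L(C_W+\ep)$, and
define $\cJ$ and $\cG$ accordingly. For a fixed $t$ and its random read,
$\imath$ is a sum of $L$ independent terms with bounded variance and mean at
most $C_W$. By Chebyshev's inequality, the read is typical with probability
$1-O(1/L)$, uniformly in $t$. Different strings are sampled and read
independently, so a second application of Chebyshev's inequality gives
$\Pr(\cG\mid x)\to1$, uniformly in $x$.

Replace the constant $c$ and the indicator $\mathbf 1\{u\oplus t\in\cT\}$,
respectively, by
\[
c(u)=2^{L(C_W+\ep)}V^L(u)
\qquad\text{and}\qquad
w(t,u)=\frac{W^L(u|t)}{c(u)}\,\mathbf 1\{W^L(u|t)\le c(u)\}\in[0,1].
\]
Thus $f_a(u)$ is now the average of $w(a_i,u)$ over the list $a$. Since
$2^{-w}\le1-w/2$ on $[0,1]$, the proof of Lemma~\ref{lem:sketch} applies with
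its equality replaced by ``$\le$''. It gives $f_x\le2f_a+2\ell/m$, where
$\ell=L\log|\cY|$.

Set $g_a(u)=2c(u)(f_a(u)+\ell/m)$. The product $c(u)w(t,u)$ is the probability
that a read of $t$ equals $u$ and is typical. Hence~\eqref{eq:point} still
holds, and $\sum_uc(u)f_a(u)\le1$. In place of~\eqref{eq:mass} we get, for
large $M$,
\[
\sum_ug_a(u)\le2+\frac{2\ell}{m}\,2^{L(C_W+\ep)}\le2^{L(r+3\ep)} .
\]
There are $|\cX|^{mL}=2^{O(M)}$ sketches, and each index $j\notin J$
contributes $2^\ell$ to~\eqref{eq:count}. As $r\le\log|\cY|$, we
obtain~\eqref{eq:final} with $(3+2\log|\cY|)\ep$ in place of $5\ep$. Choosing
$\ep$ small enough completes the proof.\qed

\end{document}
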